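\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\counterwithout{subsection}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\arabic{subsection}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathbf L}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathcal D}
\newcommand{\bS}{\mathbf\Sigma}
\newcommand{\bP}{\mathbf\Pi}
\newcommand{\res}{{\restriction}}
\newcommand{\tup}[1]{\langle #1\rangle}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sm}{sum}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Men}{Men}
\DeclareMathOperator{\Bit}{Bit}
\DeclareMathOperator{\Good}{Good}

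\begin{document}

\title{The projective hierarchy on a set of reals\\ can have any finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A layered finite-support forcing of Jensen type is used to extend $\LL$ to a
model in which, for every $n\ge3$, there is a set of reals all of whose
subsets are $\bS^1_n$, but not all of whose subsets are relatively
$\bS^1_{n-1}$. In this model, and also under CH, every positive integer is the
length of the abstract projective hierarchy of some separable metric space.
This answers a problem of Ulam.
\end{abstract}

{\scriptsize\tableofcontents}

\subsection{Introduction}

The problem of the length of the projective hierarchy over a given space goes
back to Ulam \cite{ulam}. It is the projective counterpart of the problem of
the length of the Borel hierarchy, for which see Miller \cite{m79}. As in
\cite{m90}, two hierarchies have to be distinguished on a set of reals
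$X\subseteq\omega^\omega$, according to the range of the quantifiers.

In the \emph{abstract} hierarchy, which is the one Ulam asked about, the
quantifiers range over $X$. The class $\Sigma^X_0=\Pi^X_0$ consists of the
Borel subsets of the spaces $X^d$, $d\ge1$. The class $\Sigma^X_{n+1}$ consists
of the projections of $\Pi^X_n$ sets along finitely many coordinates, and
$\Pi^X_{n+1}$ consists of their complements. The \emph{abstract order} of $X$ is
the least $n$ such that $\Sigma^X_n$ includes all these classes.

In the \emph{relative} hierarchy the quantifiers range over all reals. Thus
$\bS^1_n(X)=\{A\cap X:A\in\bS^1_n\}$, where $\bS^1_0$ means Borel. The
\emph{relative order} of $X$ is the least $n$ such that $\bS^1_n(X)$ contains
$A\cap X$ for every projective set $A$. In either sense, the order is infinite
if no such $n$ exists.

Miller \cite{m81} answered a question of Hansell by showing that, consistently,
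there is a separable metric space in which all subsets are analytic but not all
are Borel. This yields a set of relative order $1$. In \cite{m90} he gave
consistent examples which answer Ulam's problem in part. The general question
remained, and is listed in \cite{mprob}: is there a separable metric space of
each projective order? We show that the answer is consistently positive for both
hierarchies.

Call $\Lambda\subseteq\omega^\omega$ a \emph{strong Luzin set} if it has
cardinality $\aleph_1$, meets every non-empty open set uncountably, and has the
following property. For every meager $M\subseteq(\omega^\omega)^d$, $d\ge1$, there
is a countable $\Lambda_0\subseteq\Lambda$ such that $M$ contains no $d$-tuple
of pairwise distinct elements of $\Lambda\smallsetminus\Lambda_0$.

\begin{theorem}\label{mt}
There is a ccc generic extension of $\LL$ in which every integer $n\ge3$ is the
relative order of a set of reals, and every integer $n\ge1$ is the abstract
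order of a set of reals.

In more detail, let $\aleph_0=\kappa_2\le\kappa_3\le\kappa_4\le\dots$ be, in
$\LL$, a sequence of cardinals, each equal to $\aleph_0$ or of uncountable
cofinality. Let $\lambda>\aleph_1$ be a regular cardinal of $\LL$ above all of
them. Then $\LL$ has a ccc generic extension in which $2^{\aleph_0}=\lambda$ and
\begin{enumerate}
\item[\rm(I)] if $n\ge3$, then every set of reals of cardinality $\le\kappa_n$
is $\bS^1_n$;
\item[\rm(II)] if $n\ge3$, then every $\bS^1_n$ set of reals has cardinality
either $\le\max\{\kappa_n,\aleph_1\}$ or $2^{\aleph_0}$;
\item[\rm(III)] if $n\ge2$, then there are disjoint sets of reals $Y_n,Z_n$ of
cardinality $\kappa_n^+$ such that no $\bS^1_n$ set includes $Y_n$ and misses
$Z_n$;
\item[\rm(IV)] there is a strong Luzin set.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{abs}
If there is a strong Luzin set, in particular if CH holds, then for every
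$n\ge1$ there is a set of reals of cardinality $\aleph_1$ and of abstract order
exactly $n$.
\end{theorem}

The first claim of Theorem~\ref{mt} is obtained as follows. Take
$\kappa_n=\aleph_{n-2}$ and $\lambda=\aleph_{\omega+1}$. For $n\ge3$ put
$X_n=\bigcup_{2\le m<n}(Y_m\cup Z_m)$, a set of cardinality $\kappa_n$. By (I),
all subsets of $X_n$ are $\bS^1_n$. If $2\le m<n$, then $Y_m$ is $\bS^1_{m+1}$
by (I), and $Y_m\notin\bS^1_m(X_n)$ by (III). Hence
\[
\bS^1_2(X_n)\subsetneqq\bS^1_3(X_n)\subsetneqq\dots\subsetneqq\bS^1_n(X_n)
=\mathcal P(X_n).
\]
The abstract orders are provided by (IV) and Theorem~\ref{abs}.

Items (I) and (II) also describe the cardinalities of projective sets level by
level. For instance, in the model just considered, if $2\le m<\omega$ then a
$\bS^1_n$ set of cardinality $\aleph_m$ exists if and only if $n\ge m+2$.

The last theorem supplies the missing relative order $2$. It also shows that, in
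contrast with Theorem~\ref{abs}, CH does not suffice for the relative hierarchy.

\begin{theorem}\label{two}
Some ccc generic extension of $\LL$ contains a set of reals of relative order
$2$. In $\LL$ itself, every uncountable set of reals has infinite relative
order.
\end{theorem}

Countable sets have relative order $0$. So, with \cite{m81} for $n=1$, the
existence of a set of reals of relative order $n$ is independent of ZFC for each
$n\ge1$.

\subsection{Comments}

The plan of the proof of Theorem~\ref{mt} is taken from Kanovei and Lyubetsky
\cite{kl}, who separate the full basis theorem from the existence of an
analytically definable wellordering. Three features of their construction are
used here. First, a finite-support forcing is built in $\LL$ in $\omega_1$
steps, each generic over a countable model, in such a way that the only reals
resembling the principal generic reals are those reals themselves. Second, the
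coordinates are arranged in layers, and each layer becomes definable at its own
projective level. Third, the forcing relation for formulas below that level is
invariant under transformations which disregard the layer.

The first feature originates in Jensen's $\Pi^1_2$ singleton forcing \cite{jen}.
It was extended to finite-support products in \cite{klod}, following a
conjecture of Enayat, and to tree iterations by Friedman, Gitman and Kanovei
\cite{fgk}. We need it for arbitrary relations between the generic reals, and
for this reason we replace perfect trees by finite conditions of the
``eventually different'' kind. The resulting definition of a relation by
$\omega_1$ generic $F_\sigma$ sets is also close to Harrington's method
\cite{har} of making sets of any cardinality $\bP^1_2$.

One ingredient of \cite{kl} has to be replaced. There the level of a layer is
set by the complexity and the definable genericity of the $\omega_1$-sequence
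which builds it. But if $\kappa_3\ge\aleph_1$, then by (I) every
$\omega_1$-sequence of reals is coded by a $\bS^1_3$ set, so its complexity
hides nothing from formulas with parameters. We therefore use a single sequence
for all layers, and put the depth of the $k$th layer into the index set, which
carries trees of height $k$ with good and bad nodes. Hiding a predicate behind
such a tree is a known device, going back to Steel's tagged trees \cite{steel}
and Marker's extensions \cite{marker}. Steel forcing is used in \cite{m90} for
relatively analytic sets. A recursion like our definition of goodness is used by
Hoffelner \cite{hof} to obtain coding predicates at all projective levels, in
models of CH.

Upper bounds like (I) are known at the lowest levels. Under
$\mathrm{MA}_{\aleph_1}$ and $\omega_1^{\LL}=\omega_1$, all sets of cardinality
$\aleph_1$ are $\bP^1_1$ by Martin and Solovay \cite{ms}, and larger sets are
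treated in \cite{har}. The point of Theorem~\ref{mt} is that the upper bounds
come with matching lower bounds, at all levels $n\ge3$ at once. No novelty is
claimed for the lowest abstract orders, which are the subject of \cite{m90}. The
first claim of Theorem~\ref{two} uses a variant of almost disjoint coding
\cite{js}, and is akin to the Judah--Shelah model \cite{jush} with a Q-set and a
non-measurable set of cardinality $\aleph_1$.

We do not obtain the relative orders $1$ and $2$ in the model of
Theorem~\ref{mt}, and we do not know whether the conclusion of
Theorem~\ref{abs} is provable in ZFC alone.

\subsection{The structure of the paper}

\textbf{Chapter~\ref{ch1}} associates a ccc forcing with any relational system
in $\LL$. It adds a real for each element of the system and makes the relations
$\Pi^1_2$. In \textbf{Chapter~\ref{ch2}} we choose the system and prove the
invariance theorem for the forcing relation. Items (I)--(IV) are established in
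\textbf{Chapter~\ref{ch3}}. \textbf{Chapter~\ref{ch4}} applies a small version
of the same system to the abstract hierarchy. \textbf{Chapter~\ref{ch5}} deals
with order $2$ and with $\LL$, and concludes the proofs.

Only standard facts are used without proof; see \cite{jech}. They include
Shoenfield absoluteness, Borel codes, finite-support iterations, and the
equivalence of $\Sigma^1_2$ with $\Sigma_1$ over the set HC of hereditarily
countable sets.

\section{Basic constructions}\label{ch1}

In this chapter we fix an $\omega_1$-sequence of generic functions and define
the forcing of a relational system. We then show that the extension contains no
unintended instances of the relations.

\subsection{The generic sequence}

We work in $\LL$. An \emph{argument of length $m$} is a tuple
$\tup{j,s_1,\dots,s_d}$ with $j<\omega$, $d\ge1$ and $s_1,\dots,s_d\in\omega^m$.
Let $\mathbb A$ be the set of all arguments. We identify $\omega^{\mathbb A}$
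with $\omega^\omega$ by a recursive enumeration of $\mathbb A$. Let $\CC$ be the
Cohen forcing of finite partial functions from $\mathbb A$ to $\omega$.

\begin{definition}[in $\LL$]
By induction on $\alpha<\omega_1$, let $M_\alpha$ be the least
$\LL_\gamma\models\mathrm{ZFC}^-$ containing $\tup{f_\beta}_{\beta<\alpha}$, and
let $f_\alpha\in\omega^{\mathbb A}$ be the $<_{\LL}$-least function
$\CC$-generic over $M_\alpha$.
\end{definition}

The models $M_\alpha$ are countable and increasing, and their union is
$\LL_{\omega_1}$. A \emph{suitable model} is a countable elementary submodel, in
$\LL$, of a sufficiently large $H(\theta)$, containing
$\tup{f_\alpha}_{\alpha<\omega_1}$. A tuple
$\tup{f_{\alpha_1},\dots,f_{\alpha_l}}$ \emph{meets} a set $\DD\subseteq\CC^l$
if some $u\in\DD$ satisfies $u_i\subseteq f_{\alpha_i}$ for all $i$.

\begin{lemma}\label{seq}
\begin{enumerate}
\item[\rm(i)] In any $\omega_1$-preserving extension of $\LL$, the relation
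$f=f_\alpha$ is $\Sigma_1$ over {\rm HC}. Hence $\{f_\alpha:\alpha<\omega_1\}$
is a $\Sigma^1_2$ set.
\item[\rm(ii)] If $\DD\in M_\delta$ is dense in $\CC^l$, and
$\alpha_1,\dots,\alpha_l\ge\delta$ are pairwise distinct, then
$\tup{f_{\alpha_1},\dots,f_{\alpha_l}}$ meets $\DD$.
\item[\rm(iii)] The same holds if $\DD$ belongs to a suitable model $N$ and
$\delta=N\cap\omega_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The recursion is absolute for models $\LL_\gamma$ of $\mathrm{ZFC}^-$.

(ii) We may assume $\alpha_1<\dots<\alpha_l$. Each $f_{\alpha_i}$ is generic
over a model which includes $M_\delta$ and contains the preceding terms. By the
product forcing theorem the tuple is $\CC^l$-generic over $M_\delta$.

(iii) By elementarity $\DD\in M_\gamma$ for some $\gamma<\delta$.
\end{proof}

\subsection{The forcing of a relational system}

A \emph{system} consists of a non-empty set $V$ of \emph{vertices} and a set $E$
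of \emph{facts}, that is, of tuples $e=\tup{j,a_1,\dots,a_d}$ with $j<\omega$,
$d\ge1$ and $a_i\in V$. The fact $e$ \emph{lies in} $B\subseteq V$ if all $a_i$
belong to $B$. Fix a system in $\LL$.

Suppose that $s$ assigns to each vertex $a$ of $e$ either a real $s_a$ or a
string $s_a$ of length $>m$. We put
\[
\arg_m(e,s)=\tup{j,s_{a_1}\res m,\dots,s_{a_d}\res m},\qquad
\sm_m(e,s)=s_{a_1}(m)+\dots+s_{a_d}(m).
\]
A \emph{promise} is a pair $\tup{\alpha,e}\in\omega_1\times E$. The assignment
$s$ \emph{keeps it at $m$} if $\sm_m(e,s)\ne f_\alpha(\arg_m(e,s))$. Note that
$\arg_m(e,s)$ does not depend on the values at $m$. So a promise is kept at $m$
as soon as one of its vertices gets a large enough value there.

\begin{definition}[in $\LL$]
A condition $p\in\PP$ consists of a \emph{length} $n_p<\omega$, a finite set
$|p|\subseteq V$, strings $s^p_a\in\omega^{n_p}$ for $a\in|p|$, and a finite set
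$F_p$ of promises whose facts lie in $|p|$. We let $q\le p$ ($q$ is stronger) if
\begin{itemize}
\item $n_q\ge n_p$, $|q|\supseteq|p|$, $F_q\supseteq F_p$, and
$s^p_a\subseteq s^q_a$ for all $a\in|p|$;
\item $s^q$ keeps every promise in $F_p$ at every $m$ with $n_p\le m<n_q$.
\end{itemize}
For $B\subseteq V$ in $\LL$, let $\PP_B=\{p\in\PP:|p|\subseteq B\}$. The
\emph{restriction} $p\res B\in\PP_B$ has length $n_p$, and retains the strings
$s^p_a$ with $a\in B$ and the promises whose facts lie in $B$.
\end{definition}

Any condition can be strengthened by adding a new vertex with an arbitrary string
of length $n_p$, by adding a promise whose fact lies in $|p|$, or by lengthening
all strings with large values. Two conditions of equal length whose strings agree
on the common vertices are compatible, as their union extends both. So $\PP$ is
ccc by the $\Delta$-system lemma.

\begin{lemma}\label{restr}
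If $p\in\PP$, $q\in\PP_B$ and $q\le p\res B$, then $p$ and $q$ are compatible.
Consequently $\PP_B$ is a complete subforcing of $\PP$.
\end{lemma}

\begin{proof}
Define $r$ of length $n_q$ with $|r|=|p|\cup|q|$ and $F_r=F_p\cup F_q$. Let
$s^r_a=s^q_a$ for $a\in|q|$. For $a\in|p|\smallsetminus B$, extend $s^p_a$ by
induction on $m\in[n_p,n_q)$, choosing $s^r_a(m)$ above
$f_\alpha(\arg_m(e,s^r))$ for all $\tup{\alpha,e}\in F_p$. The promises of $p$
whose facts lie in $B$ are kept because $q\le p\res B$. The others are kept
because their sums contain a large term. Thus $r\le p,q$.

Finally, if two conditions in $\PP_B$ have a common extension $r\in\PP$, then
$r\res B$ is a common extension in $\PP_B$.
\end{proof}

Let $G\subseteq\PP$ be generic over $\LL$. Then $G_B=G\cap\PP_B$ is
$\PP_B$-generic over $\LL$. The \emph{principal generic reals} are
$c_a=\bigcup\{s^p_a:p\in G,\ a\in|p|\}$, $a\in V$. By density they are pairwise
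distinct. We write $c=\tup{c_a}_{a\in V}$.

\subsection{Real names}

A \emph{real name} is a set $\dot x\in\LL$ of triples $\tup{p,m,i}$ such that,
for each $m$, the conditions occurring with $m$ form a maximal antichain, and
each of them occurs with just one $i<\omega$. Its value $\dot x[G]$ sends $m$ to
that $i$ for which some $\tup{p,m,i}\in\dot x$ has $p\in G$. A set $B$
\emph{supports} $\dot x$ if all conditions in $\dot x$ belong to $\PP_B$, and it
supports a condition $p$ if $p\in\PP_B$.

Every name for a real is equivalent to a real name. By ccc, every real name has a
countable support. The canonical real name $\dot c_a$ of $c_a$ is supported by
$\{a\}$.

We code Borel functions $(\omega^\omega)^\omega\to\omega^\omega$ by sets
$w\subseteq\omega$ in a standard way, and write $\Phi_w$ for the function coded
by $w$. There is a single $\Sigma^1_1$ formula which expresses $x=\Phi_w(y)$
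whenever $w$ is a code.

\begin{lemma}\label{borel}
For every real name $\dot x$ there are, in $\LL$, a sequence
$\bar a\in V^\omega$ and a code $w$ such that
$\dot x[G]=\Phi_w(\tup{c_{a_i}}_{i<\omega})$ for every generic $G$.
\end{lemma}

\begin{proof}
We claim that $p\in G$ if and only if $s^p_a\subseteq c_a$ for all $a\in|p|$ and
$c$ keeps all promises of $p$ at all $m\ge n_p$. Necessity is clear. For
sufficiency take $q\in G$ with $n_q\ge n_p$ and $|q|\supseteq|p|$ which either
extends $p$ or is incompatible with $p$. Adding $F_p$ to the promises of $q$
gives a common extension of $p$ and $q$. Hence $q\le p$ and $p\in G$.

Thus ``$p\in G$'' is a Borel property of the reals $c_a$, $a\in|p|$, with a code
in $\LL$. Now let $\bar a$ enumerate a non-empty countable support of $\dot x$.
\end{proof}

\subsection{Non-principal tuples are avoided}

For reals $z_1,\dots,z_d$, let $R_j(z_1,\dots,z_d)$ be the following statement:
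for every $\alpha<\omega_1$, and all but finitely many $m$,
\[
z_1(m)+\dots+z_d(m)\ne f_\alpha(j,z_1\res m,\dots,z_d\res m).
\]
By Lemma~\ref{seq}(i) this is $\Pi^1_2$ in $\LL[G]$, uniformly in $j$. The next
theorem is our version of the uniqueness of generic reals in \cite{jen,kl}.

\begin{theorem}\label{avoid}
In $\LL[G]$, $R_j(z_1,\dots,z_d)$ holds if and only if there is a fact
$\tup{j,a_1,\dots,a_d}\in E$ with $z_i=c_{a_i}$ for all $i$.
\end{theorem}

\begin{proof}
If $e$ is a fact and $\alpha<\omega_1$, then the conditions containing the
promise $\tup{\alpha,e}$ are dense. This proves the ``if'' part.

Suppose now that $\tup{z_1,\dots,z_d}$ does not come from a fact in this way.
Take real names $\dot z_i$ for the $z_i$, a condition $p_0\in G$ forcing this,
and a countable set $B\in\LL$ supporting them all. We argue in $\LL$ with the
forcing $\PP_B$. Let $N$ be a suitable model containing $B$, $\PP_B$, $p_0$ and
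the names, and let $\alpha=N\cap\omega_1$. Given $p\le p_0$ in $\PP_B$ and
$m_0<\omega$, we shall find an extension of $p$ which forces
\begin{equation}\label{hit}
\dot z_1(m)+\dots+\dot z_d(m)=f_\alpha(j,\dot z_1\res m,\dots,\dot z_d\res m)
\end{equation}
for some $m\ge m_0$. This shows that $R_j(z_1,\dots,z_d)$ fails.

Let $\alpha_0=\alpha$, and let $\alpha_1,\dots,\alpha_l$ list the ordinals
$>\alpha$ which occur in promises of $p$. Put
$H_i=\{e:\tup{\alpha_i,e}\in F_p\}$ for $i\le l$. Let $p^-$ be $p$ without these
promises. Since $B\subseteq N$, the condition $p^-$ and the sets $H_i$ belong to
$N$. Since $p_0\in N$, we have $p^-\le p_0$.

Let $\DD$ consist of all $\tup{u_0,\dots,u_l}\in\CC^{l+1}$ for which there are
$q\le p^-$ in $\PP_B$, $m\ge m_0$ and $t_1,\dots,t_d\in\omega^{m+1}$ such that:
\begin{enumerate}
\item[(a)] $q$ forces $t_i\subseteq\dot z_i$ for all $i$, and
$u_0(t^*)=t_1(m)+\dots+t_d(m)$, where $t^*=\tup{j,t_1\res m,\dots,t_d\res m}$;
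\item[(b)] if $i\le l$, $e\in H_i$ and $n_p\le m'<n_q$, then
$u_i(\arg_{m'}(e,s^q))$ is defined and differs from $\sm_{m'}(e,s^q)$.
\end{enumerate}
Then $\DD\in N$. We check that $\DD$ is dense.

Let $\tup{u_0,\dots,u_l}$ be given. Choose $n\ge\max\{n_p,m_0\}$ greater than the
lengths of all arguments in the domains of the $u_i$. Lengthen $p^-$ to
$p'\le p^-$ of length $n$, using values which also exceed all values of the
$u_i$. As $p'\le p_0$, it forces that the tuple of names differs from
$\tup{\dot c_{a_1},\dots,\dot c_{a_d}}$ for each fact
$\tup{j,a_1,\dots,a_d}\in H_0$. So there are $m\ge n$, a condition $q\le p'$ with
$n_q>m$, and strings $t_i\in\omega^{m+1}$, such that $q$ forces
$t_i\subseteq\dot z_i$ and $t^*\ne\arg_m(e,s^q)$ for all $e\in H_0$.

The argument $t^*$ is not in $\dom u_0$, and is none of the arguments which (b)
mentions for $i=0$. Define $u_0(t^*)$ as in (a). Wherever a value in (b) is still
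undefined, define it to exceed all the sums in (b). The values in (b) which were
defined from the outset have $m'<n$, and they are smaller than the corresponding
sums by the choice of $p'$. The extended tuple belongs to $\DD$.

By Lemma~\ref{seq}(iii), some $u\in\DD$ satisfies $u_i\subseteq f_{\alpha_i}$ for
all $i\le l$. Let $q$ and $m$ witness $u\in\DD$, and add $F_p$ to the promises of
$q$. The resulting condition extends $p$ by (b), and forces \eqref{hit} by (a).
\end{proof}

\section{The forcing notion}\label{ch2}

We now choose the system. Its $k$th layer names all sets of at most
$\kappa_{k+2}$ reals, but the information is hidden behind trees of height $k$.
The main result of the chapter is that formulas of class $\Pi^1_{k+2}$ do not
depend on the information held above height $k$.

\subsection{The layered system}\label{system}

We work in $\LL$. Fix $\kappa_n$ and $\lambda$ as in Theorem~\ref{mt}, and put
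$\mu_k=\kappa_{k+2}$ for $k<\omega$. Then $\sup_k\mu_k<\lambda$ and
$\lambda^{<\lambda}=\lambda$.

\begin{definition}[in $\LL$]\label{vert}
The set $V$ of vertices is generated by the two rules below. In them a
\emph{label} is a pair $\ell=\tup{\bar a,w}$, where $\bar a$ is an
$\omega$-sequence of vertices and $w\subseteq\omega$. The label \emph{mentions}
the terms of $\bar a$.
\begin{enumerate}
\item If $h\ge1$, $\iota<\lambda$, and $S$ is a set of at most $\mu_h$ labels,
then $v=\tup{h,S,\iota}$ is a vertex, called a \emph{root of height $h$}. We write
$S_v=S$.
\item Let $v$ be a vertex of height $h+1$, $\ell$ a label, and $\iota<\lambda$.
If $v$ admits $\ell$, then $\tup{v,\ell,\mathrm{good},\iota}$ is a vertex. If
$h\ge1$, then $\tup{v,\ell,\mathrm{bad},\iota}$ is a vertex. These are called
\emph{good} and \emph{bad nodes of height $h$}, with \emph{parent} $v$ and label
$\ell$. They are the \emph{children} of $v$.
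\end{enumerate}
Here a root $v$ \emph{admits} exactly the labels in $S_v$, a bad node admits all
labels, and a good node admits none. Tuples are coded so that no root is a node.
\end{definition}

The process starts with the roots $\tup{1,\varnothing,\iota}$, which we call
\emph{atoms}. It closes off after $\lambda$ stages, and $\card V=\lambda$. The
\emph{rank} of a vertex is the stage at which it appears. The roots of height $k$
with their descendants form the $k$th \emph{layer}.

All nodes of height $0$ are good. A node is good if and only if it has no good
child. The labels of the good children of a root $v$ are exactly the members of
$S_v$.

\begin{definition}[in $\LL$]
Each node $z$, with parent $v$ and label $\tup{\bar a,w}$, contributes the facts
\[
\tup{0,z,v};\qquad\tup{2i+1,z,a_i}\quad(i<\omega);\qquad
\tup{2i+2,z}\quad(i\in w).
\]
There are no other facts. From now on $\PP$ is the forcing of this system, and
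$\Vdash$ denotes $\PP$-forcing over $\LL$.
\end{definition}

Observe that no fact says whether a node is good.

\subsection{Partial symmetries}

We still work in $\LL$. The \emph{predecessors} of a node are its parent and the
vertices mentioned by its label. The predecessors of a root $v$ are the vertices
mentioned by the labels in $S_v$. A predecessor always has smaller rank.

A set $C\subseteq V$ is \emph{closed} if it contains the predecessors of all its
elements. It is \emph{$k$-closed} if it contains the predecessors of all its
nodes, and of all its roots of height $\le k$. Every countable set is included in
a $k$-closed set of cardinality $\le\mu_k$. The closure of a set of cardinality
$<\lambda$ has cardinality $<\lambda$.

If a map $\pi$ is defined on the vertices mentioned by $\ell=\tup{\bar a,w}$, we
put $\pi\ell=\tup{\pi\circ\bar a,w}$.

\begin{definition}[in $\LL$]\label{kmap}
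A \emph{$k$-map} is a bijection $\pi:C\to C'$ between $k$-closed sets of
cardinality $<\lambda$ such that:
\begin{enumerate}
\item[(a)] $\pi$ preserves heights, and sends roots to roots and nodes to nodes;
\item[(b)] if a node $z\in C$ has parent $v$ and label $\ell$, then $\pi z$ has
parent $\pi v$ and label $\pi\ell$;
\item[(c)] if a node $z\in C$ has height $\le k$, then $\pi z$ is good iff $z$ is
good; if a root $v\in C$ has height $\le k$, then
$S_{\pi v}=\{\pi\ell:\ell\in S_v\}$.
\end{enumerate}
\end{definition}

The inverse of a $k$-map is a $k$-map, and every $(k+1)$-map is a $k$-map.

\begin{lemma}[in $\LL$]\label{ext}
Let $\pi:C\to C'$ be a $(k+1)$-map, let $B,W\subseteq V$ have cardinality
$<\lambda$, and let $D$ be the closure of $C\cup B$. Then $\pi$ extends to a
$k$-map $\rho$ with domain $D$ such that $\rho v\notin W$ for all
$v\in D\smallsetminus C$.
\end{lemma}

\begin{proof}
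Choose pairwise distinct ordinals $\iota_v<\lambda$, for $v\in D\smallsetminus C$,
none of which is the last coordinate of a vertex in $C'\cup W$. Let $\rho=\pi$ on
$C$, and define $\rho$ on $D\smallsetminus C$ by induction on rank.

For a root $v=\tup{h,S,\iota}$ let
$\rho v=\tup{h,\{\rho\ell:\ell\in S\},\iota_v}$. For a node
$z=\tup{v,\ell,\varepsilon,\iota}$ of height $h$ let
\[
\rho z=\tup{\rho v,\rho\ell,\varepsilon',\iota_z},\qquad\text{where }
\varepsilon'=\begin{cases}\varepsilon&\text{if }h\le k,\\
\mathrm{bad}&\text{if }h>k.\end{cases}
\]
We must check that $\rho z$ is a vertex. If $\varepsilon'$ is bad, then $h\ge1$,
and there is nothing more to check.

Let $\varepsilon'$ be good. Then $z$ is good and $h\le k$, so $v$ admits $\ell$
and has height $\le k+1$. If $v$ is a root, then $\rho\ell\in S_{\rho v}$. This
follows from \ref{kmap}(c) when $v\in C$, and from the definition of $\rho v$
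otherwise. If $v$ is a node, then it is bad, and so is $\rho v$, for the same two
reasons. In either case $\rho v$ admits $\rho\ell$.

The choice of the ordinals $\iota_v$ makes $\rho$ injective and keeps its new
values out of $W$. By construction its range is $k$-closed and (a)--(c) hold.
\end{proof}

\subsection{Invariance of the forcing relation}

By \ref{kmap}(a),(b), a $k$-map $\pi:C\to C'$ carries the facts lying in $C$ onto
the facts lying in $C'$. So it induces an isomorphism $p\mapsto\pi p$ of $\PP_C$
onto $\PP_{C'}$. It therefore acts on real names supported by $C$, and on formulas
of second order arithmetic with such names as parameters.

\begin{theorem}\label{inv}
Let $\pi$ be a $k$-map with domain $C$, and let $p\in\PP_C$. Let $\varphi$ be a
$\Pi^1_{k+2}$ sentence whose parameters are real names supported by $C$. Then
$p\Vdash\varphi$ if and only if $\pi p\Vdash\pi\varphi$.
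\end{theorem}

\begin{proof}
We use induction on $k$. Let $k=0$. By Shoenfield's theorem $\varphi$ is absolute
between $\LL[G_C]$ and $\LL[G]$. So by Lemma~\ref{restr}, $p\Vdash\varphi$ if and
only if $p$ forces $\varphi$ with respect to $\PP_C$. The same holds for $\pi p$
and $\pi\varphi$ with respect to $\PP_{C'}$, where $C'$ is the range of $\pi$.
These two forcings are isomorphic via $\pi$.

Now let $\pi$ be a $(k+1)$-map, and let $\varphi$ be $\forall x\,\neg\psi(x)$ with
$\psi$ of class $\Pi^1_{k+2}$. Suppose that $p$ does not force $\varphi$. Then
$q\Vdash\psi(\dot x)$ for some $q\le p$ and some real name $\dot x$. By
Lemma~\ref{ext}, $\pi$ extends to a $k$-map $\rho$ whose domain supports $q$ and
$\dot x$. By the inductive hypothesis $\rho q\Vdash(\pi\psi)(\rho\dot x)$. As
$\rho q\le\pi p$, the condition $\pi p$ does not force $\pi\varphi$. The converse
follows by applying this to $\pi^{-1}$.
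\end{proof}

\section{The model}\label{ch3}

Throughout this chapter $G\subseteq\PP$ is generic over $\LL$. Since $\PP$ is ccc,
cardinals and cofinalities are preserved. There are $\lambda$ real names and
$\lambda$ principal generic reals, so $2^{\aleph_0}=\lambda$ in $\LL[G]$.

\subsection{Definability of small sets}

We write $\Par(z,v)$, $\Men_i(z,y)$ and $\Bit_i(z)$ for the $\Pi^1_2$ relations
$R_0(z,v)$, $R_{2i+1}(z,y)$ and $R_{2i+2}(z)$. Let $\Good_0(x)$ be $x=x$, and let
\[
\Good_{h+1}(x)\quad\text{be}\quad
\forall y\,\bigl(\Par(y,x)\Rightarrow\neg\Good_h(y)\bigr).
\]
By induction, $\Good_h$ is $\Pi^1_{h+2}$.

\begin{lemma}\label{good}
If $z$ is a node of height $h$, then $\Good_h(c_z)$ holds in $\LL[G]$ if and only
if $z$ is good.
\end{lemma}

\begin{proof}
This is clear for $h=0$. By Theorem~\ref{avoid}, the reals $y$ satisfying
$\Par(y,c_z)$ are exactly the reals $c_{z'}$ for the children $z'$ of $z$. Since
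$z$ is good iff none of its children is good, the lemma follows by induction.
\end{proof}

\begin{theorem}\label{upper}
Let $k\ge1$. In $\LL[G]$, every set of reals $A$ with $\card A\le\mu_k$ is
$\bS^1_{k+2}$.
\end{theorem}

\begin{proof}
We may assume $A\ne\varnothing$. From a name for a surjection $\mu_k\to A$ we get a
sequence of real names $\tup{\dot x_\xi}_{\xi<\mu_k}\in\LL$ whose values make up
$A$. In $\LL$, choose a label $\ell_\xi$ for each $\dot x_\xi$ by
Lemma~\ref{borel}. Consider the root $v=\tup{k,\{\ell_\xi:\xi<\mu_k\},0}$. We claim
that $x\in A$ if and only if there are $z$, $\tup{y_i}_{i<\omega}$ and
$w\subseteq\omega$ such that
\begin{gather*}
\Par(z,c_v)\ \wedge\ \Good_{k-1}(z)\ \wedge\ \forall i\,\Men_i(z,y_i)\\
\wedge\ \forall i\,\bigl(i\in w\Leftrightarrow\Bit_i(z)\bigr)\ \wedge\
x=\Phi_w(\tup{y_i}_{i<\omega}).
\end{gather*}
By Theorem~\ref{avoid} and Lemma~\ref{good}, the first two conjuncts say that
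$z=c_{z'}$ for a good child $z'$ of $v$. The labels of these children are exactly
the $\ell_\xi$. If $z'$ has label $\ell_\xi=\tup{\bar a,w'}$, then the next two
conjuncts say that $y_i=c_{a_i}$ for all $i$ and that $w=w'$. The last conjunct
then says that $x=\dot x_\xi[G]$. This proves the claim.

The second conjunct is $\Pi^1_{k+1}$, and the others are $\Delta^1_3$. As $k\ge1$,
the set $A$ is $\Sigma^1_{k+2}$ in the parameter $c_v$.
\end{proof}

\subsection{Inseparable sets}

\begin{theorem}\label{lower}
Let $k\ge0$, and let $I_0,I_1\in\LL$ be disjoint sets of atoms, each of cardinality
$\mu_k^+$. In $\LL[G]$, no $\bS^1_{k+2}$ set includes $\{c_a:a\in I_0\}$ and misses
$\{c_b:b\in I_1\}$.
\end{theorem}

\begin{proof}
Otherwise there are a $\Pi^1_{k+2}$ formula $\varphi$, a real name $\dot r$ and a
condition $p$ such that $p\Vdash\neg\varphi(\dot c_a,\dot r)$ for all $a\in I_0$,
and $p\Vdash\varphi(\dot c_b,\dot r)$ for all $b\in I_1$. Take a $k$-closed set $C$
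of cardinality $\le\mu_k$ supporting $p$ and $\dot r$. Pick
$a\in I_0\smallsetminus C$ and $b\in I_1\smallsetminus C$.

The permutation of $C\cup\{a,b\}$ which exchanges $a$ and $b$ and fixes $C$
pointwise is a $k$-map. It fixes $p$ and $\dot r$, and sends $\dot c_b$ to
$\dot c_a$. By Theorem~\ref{inv}, $p\Vdash\varphi(\dot c_a,\dot r)$, a
contradiction.
\end{proof}

\subsection{Cardinalities of projective sets}

\begin{theorem}\label{card}
Let $k\ge1$ and $\nu=\max\{\mu_k,\aleph_1\}$. In $\LL[G]$, every $\bS^1_{k+2}$ set
of reals has cardinality $\le\nu$ or $\lambda$.
\end{theorem}

\begin{proof}
Let $A=\{x:\exists y\,\psi(x,y,\dot r[G])\}$, where $\psi$ is $\Pi^1_{k+1}$. Let $C$
be a $k$-closed set of cardinality $\le\mu_k$ supporting $\dot r$. In $\LL$ we have
$\card\PP_C\le\nu=\nu^{\aleph_0}$, so $\LL[G_C]$ has at most $\nu$ reals. It
suffices to show that $\card A=\lambda$ if $A\not\subseteq\LL[G_C]$.

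In that case there are $p\in G$ and real names $\dot x,\dot y$ such that $p$ forces
$\psi(\dot x,\dot y,\dot r)$ and $\dot x\notin\LL[G_C]$. Let $D$ be the closure of
the union of $C$ with a countable support of $p,\dot x,\dot y$. The identity on $C$
is a $k$-map. Applying Lemma~\ref{ext} repeatedly in $\LL$, we extend it to
$(k-1)$-maps $\pi_\iota:D\to D_\iota$, $\iota<\lambda$, such that the sets
$D_\iota\smallsetminus C$ are pairwise disjoint.

Put $p_\iota=\pi_\iota p$ and $\dot x_\iota=\pi_\iota\dot x$. By Theorem~\ref{inv},
$p_\iota\Vdash\psi(\dot x_\iota,\pi_\iota\dot y,\dot r)$. Also $p_\iota$ forces
$\dot x_\iota\notin\LL[G_C]$, because $\pi_\iota$ is an isomorphism of $\PP_D$ onto
$\PP_{D_\iota}$ which fixes $\PP_C$. The following two claims finish the proof.

\medskip
\emph{Claim 1: the set $\{\iota:p_\iota\in G\}$ is unbounded in $\lambda$.}
Let $q\le p\res C$. For all but finitely many $\iota$, the set $|q|$ misses
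$D_\iota\smallsetminus C$. For such $\iota$ we have
$p_\iota\res(C\cup|q|)=p\res C$, so $q$ is compatible with $p_\iota$ by
Lemma~\ref{restr}. Since $p\res C\in G$, the claim follows by density.

\medskip
\emph{Claim 2: if $\iota\ne\eta$ and $p_\iota,p_\eta\in G$, then
$\dot x_\iota[G]\ne\dot x_\eta[G]$.}
Otherwise some $q\in G\cap\PP_{D_\iota\cup D_\eta}$ forces
$\dot x_\iota=\dot x_\eta$. Both $D_\iota$ and $D_\eta$ are $0$-closed, so every fact
lying in their union lies in one of them. Hence every common extension of
$q\res D_\iota$ and $q\res D_\eta$ extends $q$.

Consider all pairs $\tup{m,i}$ such that $\dot x_\iota(m)=i$ is forced by some
$r\in\PP_{D_\iota}$ with $r\le q\res D_\iota$ and $r\res C\in G_C$. The set of these
pairs belongs to $\LL[G_C]$, and it includes the graph of
$\dot x_\iota[G]\notin\LL[G_C]$. So it is not a function. Thus two such conditions
$r_0,r_1$ force different values of $\dot x_\iota(m)$, for the same $m$.

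Choose $r'\in G_{D_\eta}$ which extends $q\res D_\eta$, $r_0\res C$ and $r_1\res C$,
and decides $\dot x_\eta(m)$. One of $r_0,r_1$, say $r_0$, gives $\dot x_\iota(m)$ a
value other than the one that $r'$ gives to $\dot x_\eta(m)$. But
$r'\le r_0\res C=r_0\res D_\eta$, so $r_0$ and $r'$ have a common extension by
Lemma~\ref{restr}. It extends $q$, a contradiction.
\end{proof}

\subsection{A strong Luzin set}

\begin{lemma}\label{luzin}
If $I\in\LL$ is a set of $\aleph_1$ atoms, then $\Lambda=\{c_a:a\in I\}$ is a strong
Luzin set in $\LL[G]$.
\end{lemma}

\begin{proof}
A new atom can be added to a condition with an arbitrary string. So by density
$\Lambda$ meets every non-empty open set uncountably.

A meager set $M\subseteq(\omega^\omega)^d$ is included in a meager $F_\sigma$ set
coded in $\LL[G_C]$, for some countable $0$-closed $C\in\LL$. Let
$a_1,\dots,a_d\in I\smallsetminus C$ be pairwise distinct, and put
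$B=C\cup\{a_1,\dots,a_d\}$. No fact lying in $B$ involves any $a_i$. Hence $\PP_B$ and
$\PP_C\times(\omega^{<\omega})^d$ have isomorphic dense subsets, given by the
conditions in which all $a_i$ occur and all strings have the same length. So
$\tup{c_{a_1},\dots,c_{a_d}}$ is Cohen generic over $\LL[G_C]$, and is not in $M$.
\end{proof}

\section{The abstract hierarchy}\label{ch4}

Here we prove Theorem~\ref{abs}. The space is a forest like one layer of
Section~\ref{system}, with the elements of a strong Luzin set in place of the
principal generic reals. We argue in ZFC, and fix a strong Luzin set $\Lambda$ and an
integer $n\ge1$.

\subsection{The space}

Define a forest $T$ as in Definition~\ref{vert}, with three changes. The labels are
now just $0$ and $1$. The index $\iota$ ranges over $\omega_1$. The only roots are
$\tup{n,\{0\},\iota}$ and $\tup{n,\{1\},\iota}$.

The \emph{kind} of a root $v$ is $S_v$, and the kind of a node is ``good'' or ``bad''.
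We formally give each root the label $0$. The \emph{ancestors} of $t$ are the vertices
on the branch from the root to $t$, including $t$. A \emph{sibling class} consists of
all vertices that differ from a given one only in $\iota$.

Fix non-empty basic open sets $O_\iota$, $\iota<\omega_1$, such that each non-empty
basic open set occurs uncountably often. By recursion choose pairwise distinct reals
$g_t\in\Lambda$, $t\in T$, with $g_t\in O_\iota$, where $\iota$ is the index of $t$.
Then:
\begin{itemize}
\item[$(*)$] for every non-empty open set $O$, each sibling class contains uncountably
many $t$ with $g_t\in O$.
\end{itemize}

Let $x_t$ be the sequence of pairs $\tup{\text{label of }u,\ g_u}$, where $u$ runs
through the ancestors of $t$, starting from the root. Put $X=\{x_t:t\in T\}$. This is a
subset of the disjoint sum of the spaces $(2\times\omega^\omega)^l$, $1\le l\le n+1$.
That sum is homeomorphic to $\omega^\omega$, so $X$ may be viewed as a set of reals.

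We identify $t$ with $x_t$. Heights, labels, and the parent and ancestor relations are
Borel on $X$. The usual rules for quantifiers show that the classes $\Sigma^X_k$ and
$\Pi^X_k$ are closed under finite unions and intersections, that both are included in
$\Sigma^X_{k+1}\cap\Pi^X_{k+1}$, and that $\Sigma^X_k$ is closed under projections for
$k\ge1$.

\subsection{Simple sets}

A \emph{base} is a countable set $J\subseteq T$ closed under parents. For
$\bar t\in T^d$, let $J(\bar t)$ be $J$ together with all ancestors of the terms of
$\bar t$. Tuples $\bar t,\bar t'$ have the same \emph{$k$-type over $J$} if there is a
bijection $J(\bar t)\to J(\bar t')$ which
\begin{itemize}
\item fixes $J$ pointwise and sends $\bar t$ to $\bar t'$;
\item preserves heights, parents and labels;
\item preserves the kinds of all vertices of height $\le k$.
\end{itemize}
There are only countably many $k$-types over $J$.

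The vertices in $J(\bar t)\smallsetminus J$ are called \emph{new}. List them in order of
first appearance, going through the branches of $t_1,t_2,\dots$ in turn, each from its
root. Let $g^J(\bar t)$ be the corresponding list of the reals $g_u$. On a given type
$\tau$ this list has a fixed length $r(\tau)$, and $\tup{x_{t_1},\dots,x_{t_d}}$ is
obtained from it by a fixed continuous map on $(\omega^\omega)^{r(\tau)}$.

Each $0$-type is a Borel subset of $X^d$, on which $g^J$ is continuous. This is because
nodes of height $0$ are all good, and because two ancestors are equal iff their reals
$g_u$ are equal.

\begin{definition}
A set $A\subseteq X^d$ is \emph{$k$-simple} if there are a base $J$, and Borel sets
$B_\tau\subseteq(\omega^\omega)^{r(\tau)}$ for the $k$-types $\tau$ over $J$, such that
\[
\bar t\in A\iff g^J(\bar t)\in B_\tau\qquad\text{for all $\bar t$ of type $\tau$.}
\]
\end{definition}

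\begin{lemma}\label{open}
If $A$ is $k$-simple via $J$, then it is $k$-simple via any larger base. The base can be
chosen so that all sets $B_\tau$ are open.
\end{lemma}

\begin{proof}
Let $J'\supseteq J$. The type of $\bar t$ over $J'$ determines its type over $J$. On that
type, $g^J(\bar t)$ is obtained from $g^{J'}(\bar t)$ by inserting fixed reals at fixed
places. So sections of the sets $B_\tau$ serve for $J'$.

Now define bases $J=J_0\subseteq J_1\subseteq\dots$ as follows. Let the Borel sets
$B^i_\tau$ serve for $J_i$. Choose open sets $O^i_\tau$ such that the symmetric
differences $B^i_\tau\mathbin\triangle O^i_\tau$ are meager; they are empty when
$r(\tau)=0$. As $\Lambda$ is a strong Luzin set, there is a base $J_{i+1}\supseteq J_i$
such that none of these differences contains a tuple of reals $g_u$ with pairwise
distinct indices $u\notin J_{i+1}$.

Put $J_\omega=\bigcup_iJ_i$, and let $\sigma$ be a $k$-type over $J_\omega$. All tuples
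$\bar t$ of type $\sigma$ have the same finitely many ancestors in $J_\omega$, and these
lie in some $J_i$. So all such tuples have one type $\tau$ over $J_i$, and
$g^{J_i}(\bar t)=g^{J_\omega}(\bar t)$. Their new vertices are outside $J_{i+1}$. Hence the
open set $O^i_\tau$ serves for $\sigma$.
\end{proof}

\begin{lemma}\label{simple}
Borel sets are $0$-simple. The $k$-simple subsets of $X^d$ form a $\sigma$-algebra. Any
projection of a $k$-simple set is $(k+1)$-simple. Consequently all sets in
$\Sigma^X_k\cup\Pi^X_k$ are $k$-simple.
\end{lemma}

\begin{proof}
For the first claim take $J=\varnothing$. For the second, use a common base.

Let $A\subseteq X^{d+d'}$ be $k$-simple via $J$ and open sets $O_\tau$, and let $A'$ be its
projection to $X^d$. Fix a $(k+1)$-type $\sigma$ of $d$-tuples over $J$. Consider all
$k$-types $\tau$ of concatenations $\bar t'\bar u'$ in which $\bar t'$ has type $\sigma$.
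Let $O'_\sigma$ be the union of the projections of the corresponding sets $O_\tau$ to the
first $r(\sigma)$ coordinates. It is open. Let $\bar t$ have type $\sigma$. If
$\bar t\in A'$, then clearly $g^J(\bar t)\in O'_\sigma$.

Conversely, suppose that $g^J(\bar t)$ is in the projection of $O_\tau$, where $\tau$ is the
$k$-type of $\bar t'\bar u'$ and $\bar t'$ has type $\sigma$. Let
$\pi:J(\bar t')\to J(\bar t)$ witness that $\bar t'$ and $\bar t$ have the same
$(k+1)$-type. We extend $\pi$ to $J(\bar t'\bar u')$, treating parents before children. A
root goes to a root of the same kind. A node goes to a child of the image of its parent,
with the same label; this child has the same kind if the height is $\le k$, and is bad
otherwise.

Such children exist, as in Lemma~\ref{ext}. Indeed, a good image is required only for a good
node whose parent has height $\le k+1$. That parent is a root or a bad node, and its image has
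the same kind.

At each step a whole sibling class is available. By $(*)$ we can choose an unused vertex
outside $J(\bar t)$ whose real $g_u$ lies in any prescribed non-empty open set. Since $O_\tau$
is open, the choices can be made so that $\bar u=\pi\bar u'$ satisfies
$g^J(\bar t\bar u)\in O_\tau$. The tuple $\bar t\bar u$ has $k$-type $\tau$, so it belongs to
$A$. Hence $\bar t\in A'$.
\end{proof}

\subsection{The order of the space}

\begin{theorem}\label{order}
The abstract order of $X$ is $n$.
\end{theorem}

\begin{proof}
The good nodes of height $0$ form a Borel set, and a node is good iff it has no good child. So
by induction the good nodes of height $i<n$ form a $\Pi^X_i$ set, and the bad ones form a
$\Sigma^X_i$ set. A root has kind $\{e\}$ iff it has a good child with label $e$. So the set
$P_e$ of roots of kind $\{e\}$ is $\Sigma^X_n$, for $e=0,1$.

\emph{Lower bound.} Suppose that $P_0\in\Sigma^X_{n-1}$. Then $P_0$ is $(n-1)$-simple, via a
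base $J$ and open sets. All roots outside $J$ have the same $(n-1)$-type over $J$. So there is
an open set $O$ such that, for roots $t\notin J$, we have $t\in P_0$ iff $g_t\in O$. This set
$O$ is non-empty. By $(*)$ it contains $g_t$ for some $t\in P_1\smallsetminus J$, a
contradiction.

\emph{Upper bound.} Let $A\subseteq X^d$ belong to $\Sigma^X_k$, where $k\ge n$. Then $A$ is
$k$-simple, via some $J$ and $B_\tau$. The \emph{pattern} of $\bar t\in X^d$ records the height
of each $t_i$ and the kind of each of its ancestors. There are finitely many patterns. The set
$K_\varepsilon$ of tuples with pattern $\varepsilon$ is $\Sigma^X_n$ by the first paragraph of
the proof.

Since $k\ge n$, a $k$-type amounts to a $0$-type together with a pattern. Let $B_\varepsilon$ be
the union, over all $k$-types $\tau$ with pattern $\varepsilon$, of the sets
\[
\{\bar t:\ \bar t\text{ has the $0$-type determined by $\tau$, and }g^J(\bar t)\in B_\tau\}.
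\]
This is a Borel set, and $A=\bigcup_\varepsilon(K_\varepsilon\cap B_\varepsilon)$. Hence
$A\in\Sigma^X_n$.
\end{proof}

\begin{remark}
One may prefer to close each class under countable unions and complements before projecting
again. The order of $X$ is still $n$ under this convention, since the $k$-simple sets form a
$\sigma$-algebra.
\end{remark}

\section{Order two and the constructible universe}\label{ch5}

The layers of Chapter~\ref{ch2} begin at the third projective level. For the second level we use
the same functions $f_\alpha$ in an iteration. We then show that no finite positive relative
order occurs in $\LL$, and collect the results.

\subsection{A set of relative order two}

Say that a real $y$ \emph{avoids} $\alpha$ if $y(m)\ne f_\alpha(0,y\res m)$ for all but finitely
many $m$. For $A\subseteq\omega_1$, let $\mathbb Q(A)$ consist of the pairs $\tup{s,F}$ with
$s\in\omega^{<\omega}$ and $F\subseteq A$ finite. Put $\tup{t,H}\le\tup{s,F}$ if $t\supseteq s$,
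$H\supseteq F$, and $t(m)\ne f_\alpha(0,t\res m)$ for all $\alpha\in F$ and all
$m\in\dom t\smallsetminus\dom s$. This forcing is $\sigma$-centered.

Its generic real avoids exactly the ordinals in $A$. Each $\alpha\in A$ is avoided by density.
Now let $\alpha\notin A$, $\tup{s,F}\in\mathbb Q(A)$ and $m_0<\omega$. Consider the tuples
$\tup{u_\beta}_{\beta\in F\cup\{\alpha\}}$ of Cohen conditions for which some $t\supseteq s$, of
length $m+1>\max\{m_0,\dom s\}$, satisfies:
\begin{itemize}
\item $u_\alpha(0,t\res m)=t(m)$;
\item $u_\beta(0,t\res m')$ is defined and differs from $t(m')$, whenever $\beta\in F$ and
$\dom s\le m'\le m$.
\end{itemize}
They form a dense arithmetical set: extend $s$ by large values beyond the arguments already in
use, and then extend the $u_\beta$. By Lemma~\ref{seq}(ii) with $\delta=0$, we get
$\tup{t,F}\le\tup{s,F}$ with $t(m)=f_\alpha(0,t\res m)$ for some $m\ge m_0$. So $\alpha$ is not
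avoided.

In $\LL$, form a finite-support iteration of length $\omega_2$ of forcings
$\mathbb Q(\dot A_\beta)$, where each $\dot A_\beta$ is a name for a set of even countable
ordinals. By the usual bookkeeping, arrange that every such set in the final model is the value
of some $\dot A_\beta$. Let $X=\{f_\xi:\xi<\omega_1\text{ odd}\}$.

\begin{lemma}\label{keepl}
In the final model, $X$ has countable intersection with every meager set.
\end{lemma}

\begin{proof}
Call a condition $p$ \emph{determined} if it is a finite function, and each $p(\beta)$ is the
canonical name of a pair $\tup{s^p_\beta,F^p_\beta}$ such that $p\res\beta$ forces
$F^p_\beta\subseteq\dot A_\beta$. Such conditions are dense, by the usual induction on the length
of the iteration.

Let $\dot O$ be a name for a dense open subset of $\omega^{\mathbb A}$. Let $N$ be a suitable
model containing $\dot O$ and the iteration, and put $\delta=N\cap\omega_1$. It suffices to show
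that $f_\xi\in\dot O$ is forced for every odd $\xi\ge\delta$.

Let $p$ be determined, and let $\Delta=N\cap\dom p$. Let $\alpha_1,\dots,\alpha_l$ list the
ordinals $\ge\delta$ in $\bigcup_{\beta\in\Delta}F^p_\beta$. They are even, hence different from
$\xi$. By elementarity there is a determined $p'\in N$ such that $\Delta\subseteq\dom p'$, and
$s^{p'}_\beta=s^p_\beta$ and $F^{p'}_\beta\supseteq F^p_\beta\cap\delta$ for all $\beta\in\Delta$.

Let $\DD\in N$ consist of all $\tup{u_0,\dots,u_l}\in\CC^{l+1}$ for which some determined
$q\le p'$ has these properties:
\begin{enumerate}
\item[(a)] $q$ forces that all total extensions of $u_0$ belong to $\dot O$;
\item[(b)] if $1\le i\le l$, $\beta\in\Delta$ and
$m\in\dom s^q_\beta\smallsetminus\dom s^p_\beta$, then $u_i(0,s^q_\beta\res m)$ is defined and
differs from $s^q_\beta(m)$.
\end{enumerate}
This set is dense. Given $u$, first lengthen the strings $s^{p'}_\beta$, $\beta\in\Delta$, past all
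arguments in the domains of the $u_i$, using values large enough to extend $p'$ and to exceed all
values of the $u_i$. Next strengthen the condition and extend $u_0$ to get (a). Finally extend
$u_1,\dots,u_l$ by large values to get (b).

By Lemma~\ref{seq}(iii), some $u\in\DD$ satisfies $u_0\subseteq f_\xi$ and
$u_i\subseteq f_{\alpha_i}$ for $1\le i\le l$. As $u\in N$, it has a witness $q\in N$. Then
$\dom p\cap\dom q=\Delta$. Define $r$ on $\dom p\cup\dom q$ by
$r(\beta)=\tup{s^q_\beta,F^q_\beta\cup F^p_\beta}$ for $\beta\in\Delta$, and let $r$ agree with $p$
or $q$ elsewhere.

By induction on $\beta$, the restriction $r\res\beta$ is a condition extending $p\res\beta$ and
$q\res\beta$. At a coordinate $\beta\in\Delta$, the ordinals of $F^p_\beta$ below $\delta$ are
respected because $q\le p'$, and the others are respected by (b). Thus $r\le p$, and $r$ forces
$f_\xi\in\dot O$ by (a).
\end{proof}

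\begin{corollary}\label{ord2}
In the final model, $X$ has relative order $2$.
\end{corollary}

\begin{proof}
Every subset of $X$ has the form $\{f_{\alpha+1}:\alpha\in A\}$ for a set $A$ of even ordinals.
There is a real $y$ which avoids exactly the ordinals in $A$. So by Lemma~\ref{seq}(i) the subset
is $\Sigma^1_2$ in $y$.

Split $X$ into two sets $Y,Z$ so that every basic open set which meets $X$ uncountably meets both
of them uncountably. Suppose that $Y\in\bS^1_1(X)$. By the Baire property of analytic sets and
Lemma~\ref{keepl}, $Y$ differs from $O\cap X$ by a countable set, for some open $O$. Then
$O\cap X$ is uncountable, hence so is $O\cap Z$. This is a contradiction.
\end{proof}

\subsection{Sets of reals in the constructible universe}

The next argument is a form of the Ulam matrix construction.

\begin{lemma}[in $\LL$]\label{inL}
Every uncountable set of reals $X$ has infinite relative order.
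\end{lemma}

\begin{proof}
Fix $n\ge1$ and a universal $\bS^1_n$ set $U\subseteq\omega^\omega\times\omega^\omega$, with
sections $U_b$. As usual, a real $b$ codes a sequence of reals $(b)_k$, $k<\omega$. For each real
$x$, let $e_x$ be the $<_{\LL}$-least surjection of $\omega$ onto the set of reals $\le_{\LL}x$.
The sets
\[
A_k=\{x:x\notin U_{(e_x(k))_k}\},\qquad k<\omega,
\]
are projective. Suppose that all sets $A_k\cap X$ belong to $\bS^1_n(X)$. Choose $b$ such that
$A_k\cap X=U_{(b)_k}\cap X$ for every $k$. As $X$ is uncountable, some $x\in X$ satisfies
$b\le_{\LL}x$. Take $k$ with $e_x(k)=b$. Then $x\in A_k$ iff $x\notin U_{(b)_k}$, a contradiction.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{abs}]
Given a strong Luzin set, apply Theorem~\ref{order}.

Under CH such a set is obtained in the standard way. By recursion, choose an increasing sequence of
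countable transitive models $N_\alpha$ of $\mathrm{ZFC}^-$, $\alpha<\omega_1$, whose union contains
all reals. Along with them choose reals $g_\alpha\in N_{\alpha+1}$ which are Cohen generic over
$N_\alpha$, putting uncountably many of them into each non-empty basic open set. Any tuple of reals
$g_\alpha$ with pairwise distinct indices $\ge\delta$ is Cohen generic over $N_\delta$. So
$\{g_\alpha:\alpha<\omega_1\}$ is a strong Luzin set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt}]
Let $\PP$ be the forcing of Section~\ref{system}, and let $G\subseteq\PP$ be generic over $\LL$. The
forcing is ccc, and $2^{\aleph_0}=\lambda$ in $\LL[G]$. With $k=n-2$, item (I) is
Theorem~\ref{upper} and item (II) is Theorem~\ref{card}. Item (III) follows from
Theorem~\ref{lower}, as there are $\lambda\ge\mu_k^+$ atoms. Item (IV) is Lemma~\ref{luzin}. The
claim about orders was derived from these items and Theorem~\ref{abs} in the Introduction.
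\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Combine Corollary~\ref{ord2} and Lemma~\ref{inL}.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{fgk} S.-D. Friedman, V. Gitman and V. Kanovei, A model of second-order arithmetic
satisfying AC but not DC, \emph{J. Math. Log.} 19 (2019), 1850013.

\bibitem{har} L. Harrington, Long projective wellorderings, \emph{Ann. Math. Logic} 12 (1977),
1--24.

\bibitem{hof} S. Hoffelner, Global $\Sigma$-separation and fixed-level $\Pi$-uniformization in
forcing extensions of $L$, arXiv:2611.37334 (2026).

\bibitem{jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{jen} R. Jensen, Definable sets of minimal degree, in: \emph{Mathematical Logic and
Foundations of Set Theory}, North-Holland, 1970, 122--128.

\bibitem{js} R. Jensen and R. Solovay, Some applications of almost disjoint sets, in:
\emph{Mathematical Logic and Foundations of Set Theory}, North-Holland, 1970, 84--104.

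\bibitem{jush} H. Judah and S. Shelah, Q-sets, Sierpi\'nski sets, and rapid filters,
\emph{Proc. Amer. Math. Soc.} 111 (1991), 821--832.

\bibitem{klod} V. Kanovei and V. Lyubetsky, A countable definable set containing no definable
elements, \emph{Math. Notes} 102 (2017), 338--349.

\bibitem{kl} V. Kanovei and V. Lyubetsky, The full basis theorem does not imply analytic
wellordering, arXiv preprint (2017); \emph{Ann. Pure Appl. Logic} 172 (2021), 102929.

\bibitem{marker} D. Marker, Non $\Sigma_n$ axiomatizable almost strongly minimal theories,
\emph{J. Symbolic Logic} 54 (1989), 921--927.

\bibitem{ms} D. A. Martin and R. Solovay, Internal Cohen extensions, \emph{Ann. Math. Logic} 2
(1970), 143--178.

\bibitem{m79} A. W. Miller, On the length of Borel hierarchies, \emph{Ann. Math. Logic} 16 (1979),
233--267.

\bibitem{m81} A. W. Miller, Generic Souslin sets, \emph{Pacific J. Math.} 97 (1981), 171--181.

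\bibitem{m90} A. W. Miller, Projective subsets of separable metric spaces, \emph{Ann. Pure Appl.
Logic} 50 (1990), 53--69.

\bibitem{mprob} A. W. Miller, Some interesting problems, version of April 2015,\\
\texttt{people.math.wisc.edu/\textasciitilde awmille1/res/problems.pdf}.

\bibitem{steel} J. Steel, Forcing with tagged trees, \emph{Ann. Math. Logic} 15 (1978), 55--74.

\bibitem{ulam} S. M. Ulam, \emph{A Collection of Mathematical Problems}, Interscience, New York,
1960.

\end{thebibliography}
}

\end{document}
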